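# Exact distance formulas in Lipschitz spaces: the optimal range and the class of subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Saksman, Yang, Yuan and Zhang showed that, if $\alpha r>s+3$, the distance from $f\in\Lambda_s(\mathbb R^n)$ to a wavelet-defined subspace is comparable to a critical index of the $r$-th derivative of the fractional heat semigroup of order $\alpha$. We prove that, in the semigroup norm, the distance *equals* this index, and that the formula holds exactly when $\alpha r>s$. We also find the necessary and sufficient condition on the subspace. The same identity holds for finite differences and for every convolution kernel whose seminorm is finite on $\Lambda_s$. Finally, we show that the closed subspaces having a formula of this kind are precisely the M-ideals of $\Lambda_s$.

## 1. Introduction

### Setting

Scalars are real. Fix $s>0$, and put $k=\lfloor s\rfloor+1$ and $\mathbb H=\mathbb R^n\times(0,1]$. With $\Delta_h^k$ the $k$-th symmetric difference, let
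$$Bf(x,t)=t^{-s}\sup_{|h|=t}|\Delta_h^kf(x)|.$$
The space $\Lambda_s$ consists of the continuous $f$ with $\|f\|=\|f\|_\infty+\sup_{\mathbb H}Bf<\infty$. The symbol $\operatorname{dist}$ always refers to this norm. For real $\alpha,r>0$ put
$$Wf(x,t)=t^{\alpha r-s}(-\Delta)^{\alpha r/2}e^{-t^\alpha(-\Delta)^{\alpha/2}}f(x).$$

Let $\mathcal D_j$ be the set of dyadic cubes $I$ of side $\ell(I)=2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. The Whitney boxes $T(I)=I\times(\ell(I)/2,\ell(I)]$ partition $\mathbb H$.

Fix Daubechies wavelets $\varphi,\psi_1,\dots,\psi_{2^n-1}\in C_c^L$ of integer regularity $L>s$. Let $e_\omega$ run through the functions $\varphi(\cdot-m)$ and $2^{-js}\psi_l(2^j\cdot-m)$, where $j\ge0$ and $m\in\mathbb Z^n$. The associated cube $I_\omega$ is $m+[0,1)^n$ or $2^{-j}(m+[0,1)^n)$, respectively. Write $f=\sum c_\omega(f)e_\omega$.

Let $X$ be a quasi-normed lattice of sequences $(F_j)_{j\ge0}$ of measurable functions on which both shifts in $j$ are bounded. Following [2, 3], define
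$$\Lambda_X^s=\Big\{f\in\Lambda_s:\ \Big(\sum_{I_\omega\in\mathcal D_j}|c_\omega(f)|\mathbf 1_{I_\omega}\Big)_{j\ge0}\in X\Big\}.$$
Examples are $J_s(\mathrm{bmo})$ and the intersections of $\Lambda_s$ with Besov and Triebel–Lizorkin spaces of smoothness $s$.

### Previous results

Estimates of distances by level sets go back to Jones's theorem on BMOA in the Bloch space (see [5]). Nicolau and Soler i Gibert [9] treated the Zygmund class on the line. Saksman and Soler i Gibert [13] treated $J_s(\mathrm{bmo})$ for $s\le1$, using differences and also the case $\alpha=1$, $r=2$ of $W$. The best general semigroup result is the following.

**Theorem** (Dai, Saksman, Yang, Yuan, Zhang [3, Theorems 3.5 and 3.12]). *Let $r\in\mathbb N$, $\alpha r>s+3$ and $L>\alpha r+1$. If $X$ satisfies Assumption I or II (recalled in §6), then*
$$\operatorname{dist}(f,\Lambda_X^s)\asymp\varepsilon_X^0(f)+\varepsilon_X(f).\tag{1.1}$$

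Here $\varepsilon_X(f)$ is the infimum of those $\varepsilon$ for which $\{|Wf|>\varepsilon\}\subset\mathbb H$ has finite size, as measured by $X$. The term $\varepsilon_X^0(f)$ is the corresponding index for the coefficients of the translates of $\varphi$.

The same authors proved analogues for differences [2] and, in December 2026, for convolution operators under moment, smoothness and Fourier decay conditions [4]. All these results hold up to unspecified constants. Both [3] and [4] ask which subspaces admit such a description, and give a partial answer.

For "little-o" subspaces, exact formulas and the M-ideal property are known in a general setting from work of Perfekt [10, 11]. Hu and Zhou [7] treat a different kind of subspace, namely Lipschitz functions in the Zygmund class.

### New results

Join two cubes of $\mathcal D$ if one is the parent of the other, or if they have the same size and their closures meet. Let $d$ be the graph distance, and put $A^{(R)}=\{I:d(I,A)\le R\}$.

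An *ideal* is a nonempty family $\mathcal J$ of subsets of $\mathcal D$ that is closed under subsets and finite unions. It is *stable* if $A\in\mathcal J$ implies $A^{(1)}\in\mathcal J$. Let
$$V^0_{\mathcal J}=\{f\in\Lambda_s:\{I_\omega:c_\omega(f)\neq0\}\in\mathcal J\},$$
and let $V_{\mathcal J}$ be its closure. Each lattice $X$ defines an ideal
$$\mathcal J_X=\Big\{A\subset\mathcal D:\Big(\sum_{I\in A\cap\mathcal D_j}\mathbf 1_I\Big)_{j\ge0}\in X\Big\}.$$

A *gauge* is a family $p=(p_I)_{I\in\mathcal D}$ of seminorms on $\Lambda_s$. Its supremum and its *critical index* relative to $\mathcal J$ are
$$p(f)=\sup_Ip_I(f),\qquad \varepsilon_p(f)=\inf\{\varepsilon>0:\{I:p_I(f)>\varepsilon\}\in\mathcal J\}.$$
We use the gauges
$$w_I(f)=\sup_{T(I)}|Wf|,\qquad b_I(f)=\sup_{T(I)}Bf.$$
We also use two gauges that vanish for $I\notin\mathcal D_0$. For $I=m+[0,1)^n$ they are
$$u_I(f)=\sup_I|f|,\qquad v_I(f)=\Big|\int f(x)\varphi(x-m)\,dx\Big|.$$

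**Theorem A.** *Let $\alpha,r,s>0$ be real and let $L>s$. Let $X$ be any lattice for which $\Lambda_X^s$ is not dense, and take $\mathcal J=\mathcal J_X$. The following are equivalent.*

* (a) *$\alpha r>s$ and $\mathcal J_X$ is stable.*
* (b) *$\operatorname{dist}(f,\Lambda_X^s)\asymp\varepsilon_v(f)+\varepsilon_w(f)$ for $f\in\Lambda_s$.*
* (c) *$v+w$ is an equivalent norm on $\Lambda_s$, and for every $f\in\Lambda_s$*
$$\inf_{g\in\Lambda_X^s}\big[v(f-g)+w(f-g)\big]=\varepsilon_v(f)+\varepsilon_w(f).$$

*If $X$ satisfies Assumption I or II, then $\mathcal J_X$ is stable. In that case $\varepsilon_v=\varepsilon_X^0$ and $\varepsilon_w=\varepsilon_X$ when $\alpha r>s$, and (1.1) is false when $\alpha r\le s$.*

So (1.1) holds in the optimal range, with constants independent of $X$, and it becomes an identity in the semigroup norm.

For a finite signed measure $\mu$, put
$$W^\mu f(x,t)=t^{-s}\int f(x-ty)\,d\mu(y),\qquad w_I^\mu(f)=\sup_{T(I)}|W^\mu f|.$$

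**Theorem B.** *Let $\mathcal J$ be a stable ideal and let $V^0_{\mathcal J}\subset V\subset V_{\mathcal J}$. Then, for all $f\in\Lambda_s$,*
$$\operatorname{dist}(f,V)=\varepsilon_u(f)+\varepsilon_b(f).$$
*If $\mu$ is any finite signed measure such that $w^\mu$ is finite on $\Lambda_s$, then*
$$\inf_{g\in V}\big[u(f-g)+w^\mu(f-g)\big]=\varepsilon_u(f)+\varepsilon_{w^\mu}(f).$$
*The last identity also holds with $v$ in place of $u$.*

Suppose that $\mu$ characterizes $\Lambda_s$, meaning that a bounded continuous $f$ lies in $\Lambda_s$ exactly when $w^\mu(f)<\infty$. Then $u+w^\mu$ is an equivalent norm, by the uniform boundedness and open mapping theorems. Thus every kernel that characterizes $\Lambda_s$ also characterizes these distances, with none of the further hypotheses of [4]. As another special case, the Saksman–Soler i Gibert estimate holds with constant one:
$$\operatorname{dist}(f,J_s(\mathrm{bmo}))=\inf\Big\{\varepsilon>0:\ \mathbf 1_{\{Bf>\varepsilon\}}\frac{dx\,dt}t\text{ is a Carleson measure on }\mathbb H\Big\}.\tag{1.2}$$

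A closed subspace $V$ of a Banach space $Y$ is an *M-ideal* if $Y^*=V^\perp\oplus_1Z$ for some closed subspace $Z$.

**Theorem C.** *Let $\alpha r>s$ and $q_I=\max(u_I,w_I)$. For a closed subspace $V\subset\Lambda_s$ the following are equivalent.*

* (a) *There is a nonempty family $\mathcal F$ of subsets of $\mathcal D$, closed under subsets and under $A\mapsto A^{(1)}$, such that*
$$\operatorname{dist}(f,V)\asymp\inf\{\varepsilon>0:\{I:q_I(f)>\varepsilon\}\in\mathcal F\}\qquad(f\in\Lambda_s).$$
* (b) *$V=V_{\mathcal J}$ for a stable ideal $\mathcal J$.*
* (c) *$V$ is an M-ideal of $(\Lambda_s,q)$.*

*In this case $\min_{g\in V}q(f-g)=\varepsilon_q(f)$ for every $f$, and the minimum is attained.*

This answers the question of [3] for notions of size whose finiteness survives bounded hyperbolic enlargement. By §6, the indices of [3] are of this kind. We do not classify merely monotone notions of size. Those admit accidental examples, such as the hyperplane $\{f:Wf(z_0)=0\}$.

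**Method.** In [13] the wavelet series is truncated sharply to the bad cubes. We taper it slowly in the metric $d$ instead. Slowly varying cutoffs are a standard device in coarse geometry [12], and stable ideals appear there in the study of uniform Roe algebras [1]. We do not use the distance theorems of [2, 3, 4].

## 2. Preliminaries

**Geometry.** For $z=(x,t)\in\mathbb H$, let $I_z$ be the cube with $z\in T(I_z)$. Each of the quantities $d(I_z,I_{z'})$ and $|\log(t'/t)|+|x'-x|/t$ is bounded in terms of the other. The graph has bounded degree. By greedy colouring, for each $R$ the set $\mathcal D$ is a finite union of *$R$-separated* sets, that is, sets whose mutual distances exceed $R$.

**Wavelets.** The map $f\mapsto c(f)$ is an isomorphism of $\Lambda_s$ onto $\ell^\infty$ ([8, Chapter 6], [14, Proposition 1.11]). It follows that
$$V^0_{\mathcal J_X}\subset\Lambda_X^s\subset V_{\mathcal J_X}.\tag{2.1}$$
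The first inclusion is the lattice property. For the second, if $f\in\Lambda^s_X$, the cubes carrying a coefficient of modulus greater than $\epsilon$ form a member of $\mathcal J_X$. Discarding the other cubes changes $f$ by $O(\epsilon)$ in norm.

**Littlewood–Paley pieces.** We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and define dilates by $\widehat{\mu_t}(\xi)=\hat\mu(t\xi)$. Take a radial Schwartz function $\Phi$ with $\hat\Phi=1$ on $|\xi|\le1$ and $\hat\Phi=0$ on $|\xi|\ge2$. Put
$$S_jf=\Phi_{2^{-j}}*f,\qquad P_j=S_j-S_{j-1},\qquad \tilde P_j=P_{j-1}+P_j+P_{j+1},$$
so that $P_j=P_j\tilde P_j$. For bounded continuous $f$ we have the classical equivalence
$$\|f\|\asymp\|f\|_\infty+\sup_{j\ge1}2^{js}\|P_jf\|_\infty.\tag{2.2}$$
For $z=(x,t)$ put $f_z(y)=t^{-s}f(x+ty)$. Then (2.2) gives
$$\|P_jf_z\|_\infty\le C2^{-js}\|f\|\qquad(j\in\mathbb Z,\ z\in\mathbb H).\tag{2.3}$$

## 3. The exact formula for local gauges

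Call a gauge $p$ *local* if there are finite numbers $\eta(R)$, $R=0,1,\dots$, tending to $0$, such that for all $I$
$$p_I(f)\le\eta(R)\|c(f)\|_\infty\quad\text{whenever }c_\omega(f)=0\text{ for all }\omega\text{ with }d(I_\omega,I)<R.$$
The case $R=0$ says that $p(f)\le C\|f\|$.

For $A\subset\mathcal D$ and $N\in\mathbb N$ define
$$\chi(I)=\max\Big(0,\,1-\frac{d(I,A)}N\Big),\qquad M_{A,N}f=\sum_\omega\chi(I_\omega)c_\omega(f)e_\omega,$$
where $d(I,\emptyset)=\infty$. If $\mathcal J$ is stable and $A\in\mathcal J$, then $M_{A,N}f\in V^0_{\mathcal J}$.

**Lemma 1.** *If $p$ is local, there are numbers $\delta_N\to0$ such that, for all $A$, $I$ and $f$,*
$$p_I(f-M_{A,N}f)\le(1-\chi(I))\,p_I(f)+\delta_N\|f\|.$$

*Proof.* The function $M_{A,N}f-\chi(I)f$ has coefficients $(\chi(I_\omega)-\chi(I))c_\omega(f)$. Split them according to whether $d(I_\omega,I)<R$. The factor $|\chi(I_\omega)-\chi(I)|$ is at most $R/N$ in the near part and at most $1$ in the far part. Hence
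$$p_I(M_{A,N}f-\chi(I)f)\le\big(\eta(0)R/N+\eta(R)\big)\|c(f)\|_\infty.$$
Take $R=\lfloor\sqrt N\rfloor$ and use the triangle inequality. ∎

**Proposition 2.** *Let $\mathcal J$ be stable, let $V^0_{\mathcal J}\subset V\subset V_{\mathcal J}$, and let $p,p'$ be local gauges (possibly $p'=0$). Then*
$$\inf_{g\in V}\big[p(f-g)+p'(f-g)\big]=\varepsilon_p(f)+\varepsilon_{p'}(f).$$

*Proof.* Since $\mathcal J$ is an ideal, $\varepsilon_p$ is a seminorm. It is continuous because $\varepsilon_p\le p$. If the coefficients of $g$ are carried by $A$ and $\varepsilon>0$, locality gives
$$\{I:p_I(g)>\varepsilon\}\subset A^{(R)}\quad\text{for large }R.\tag{3.1}$$
So $\varepsilon_p$ vanishes on $V^0_{\mathcal J}$, and hence on $V_{\mathcal J}$. For $g\in V$ we get $\varepsilon_p(f)=\varepsilon_p(f-g)\le p(f-g)$, and likewise for $p'$. This proves "$\ge$".

For the converse, fix $\epsilon>0$. The set
$$A=\{I:p_I(f)>\varepsilon_p(f)+\epsilon\}\cup\{I:p'_I(f)>\varepsilon_{p'}(f)+\epsilon\}$$
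belongs to $\mathcal J$, so $g=M_{A,N}f\in V$. Since $\chi=1$ on $A$, Lemma 1 gives
$$p(f-g)\le\varepsilon_p(f)+\epsilon+\delta_N\|f\|,$$
and likewise for $p'$. Let $N\to\infty$ and then $\epsilon\to0$. ∎

## 4. Locality is automatic: proof of Theorem B

**Lemma 3.** *Let $\mathcal P$ be the space of polynomials of degree less than $k$, and let $MI$ be the concentric $M$-fold dilate of $I$. For each $M\ge1$ the gauge*
$$o_I(f)=\ell(I)^{-s}\inf_{g\in\mathcal P}\sup_{MI}|f-g|$$
*is local. So are $u$, $v$ and $b$.*

*Proof.* Assume $\|c(f)\|_\infty\le1$, and let $f_j=\sum_{I_\omega\in\mathcal D_j}c_\omega(f)e_\omega$. The supports have bounded overlap and $k\le L$. Hence $\|f_j\|_\infty\le C2^{-js}$ and $\|\nabla^kf_j\|_\infty\le C2^{j(k-s)}$. For $I\in\mathcal D_i$, taking $g=0$ or a Taylor polynomial gives
$$o_I(f_j)\le C_M\min\big(2^{(i-j)s},\,2^{(j-i)(k-s)}\big).$$
Since $\sum f_j$ converges uniformly, $o_I(f)\le\sum_jo_I(f_j)\le C_M$.

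Given $m$, there is an $R$, independent of $I$, such that $d(I_\omega,I)<R$ for every wavelet of generation $j\in[i-m,i+m]$ whose support meets $MI$. If those coefficients vanish, then $o_I(f)\le C_M2^{-m\min(s,k-s)}$. So $o$ is local.

The same argument with $i=0$ and $g=0$ applies to $u$. The gauge $v$ is trivially local. Finally, $b_I\le Co_I$ for $M=k+1$. ∎

For a finite signed measure $\mu$ put $\|\mu\|_*=\sum_{j\in\mathbb Z}2^{-js}\|P_j\mu\|_1$.

**Lemma 4.** *The seminorm $w^\mu$ is finite on $\Lambda_s$ if and only if $\mu(\mathbb R^n)=0$ and $\|\mu\|_*<\infty$. In that case the gauge $w^\mu$ is local. Moreover, for each $\epsilon>0$ there is $\rho\in(0,1/2)$ such that*
$$|W^\mu f(z)-W^\mu f(z')|\le\epsilon\|f\|\quad\text{if }z=(x,t),\ z'\in\mathbb H\text{ and }|z-z'|\le\rho t.\tag{4.1}$$

*Proof.* Suppose that $w^\mu$ is finite on $\Lambda_s$. By uniform boundedness, $w^\mu(f)\le C\|f\|$. Taking $f=1$ gives $\mu(\mathbb R^n)=0$. Next take
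$$f=\sum_{j=1}^{2m}2^{-js}P_jg_j,\qquad g_j(y)=\operatorname{sgn}(P_j\mu_{2^{-m}})(-y).$$
By (2.2), $\|f\|\le C$ independently of $m$. Also
$$W^\mu f(0,2^{-m})=\sum_{j=1}^{2m}2^{(m-j)s}\|P_{j-m}\mu\|_1 .$$
Letting $m\to\infty$ gives $\|\mu\|_*<\infty$.

Conversely, if $\mu(\mathbb R^n)=0$, then $\|S_{-m}\mu\|_1\to0$. Also $S_mf_z\to f_z$ uniformly. Therefore
$$\mu*f_z=\sum_{j\in\mathbb Z}P_j\mu*\tilde P_jf_z.\tag{4.2}$$
Since $W^\mu f(z)=\mu*f_z(0)$, (2.3) gives
$$w^\mu(f)\le C\|\mu\|_*\|f\|.\tag{4.3}$$

By (4.3), both locality and (4.1) pass to $\|\cdot\|_*$-limits of measures of total mass zero. We now approximate $\mu$. The functions $\mu^{[m]}=\sum_{|j|\le m}P_j\mu$ satisfy
$$\|\mu-\mu^{[m]}\|_*\le C\sum_{|j|\ge m}2^{-js}\|P_j\mu\|_1\to0.$$
Each $\mu^{[m]}$ is integrable and has spectrum in a compact annulus. So it equals $(-\Delta)^k\Theta$ for some $\Theta$ in the Sobolev space $W^{2k,1}$. For every $\Theta\in W^{2k,1}$,
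$$\|P_j(-\Delta)^k\Theta\|_1\le C\min(1,2^{2kj})\|\Theta\|_{W^{2k,1}},$$
and thus $\|(-\Delta)^k\Theta\|_*\le C\|\Theta\|_{W^{2k,1}}$. As $C_c^\infty$ is dense in $W^{2k,1}$, it suffices to treat kernels $\kappa\in C_c^\infty$ that annihilate $\mathcal P$.

For such $\kappa$ we have $w^\kappa_I\le Co_I$ with a suitable $M$, so $w^\kappa$ is local. Furthermore,
$$t\,\partial_{x_i}W^\kappa f=W^{\partial_i\kappa}f,\qquad t\,\partial_tW^\kappa f=-W^{s\kappa+\operatorname{div}(y\kappa)}f.$$
The kernels on the right again lie in $C_c^\infty$ and annihilate $\mathcal P$. Hence $t|\nabla W^\kappa f|\le C\|f\|$, which gives (4.1). ∎

Theorem B now follows from Proposition 2 and Lemmas 3 and 4, because $\|f\|=u(f)+b(f)$.

Note that (4.1) also holds for $Bf$. Indeed, Lemma 4 applies to the $k$-th difference in one fixed direction. The norm $\|\cdot\|$ is rotation invariant, so the same $\rho$ works for all directions.

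## 5. The equivalences in Theorem A

Put $\beta=\alpha r$. For $\gamma>0$ define $K^\gamma$ by $\widehat{K^\gamma}(\xi)=|\xi|^\gamma e^{-|\xi|^\alpha}$. On a fixed annulus, every derivative of $\widehat{K^\gamma}(2^j\cdot)$ is $O(\min(2^{j\gamma},2^{-jN}))$, for every $N$. Integration by parts gives
$$|P_jK^\gamma(x)|\le C_N\min(2^{j\gamma},2^{-jN})\,2^{jn}(1+2^j|x|)^{-N}.\tag{5.1}$$
Summing over $j$, we obtain
$$|K^\gamma(x)|\le C(1+|x|)^{-n-\gamma}.\tag{5.2}$$

Write $K=K^\beta$. Then $K\in L^1$, $\int K=0$ and $W=W^K$. Since $\hat K$ is smooth and nonzero away from the origin, there are Schwartz functions $\theta^j$ with
$$P_jg=\theta^j*K*g\qquad(g\in L^\infty,\ j\in\mathbb Z).\tag{5.3}$$

**Lemma 5.** *Let $\beta>s$. Then $w$ is local and $W$ satisfies (4.1). Every bounded continuous $f$ with $w(f)<\infty$ lies in $\Lambda_s$. Both $u+w$ and $v+w$ are equivalent norms on $\Lambda_s$.*

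*Proof.* By (5.1), $\|K\|_*<\infty$, so Lemma 4 applies. Rescaling the case $j=0$ of (5.3) gives $\|P_jf\|_\infty\le C2^{-js}w(f)$ for $j\ge0$. By (2.2), $\|f\|\le C(\|f\|_\infty+w(f))$.

It remains to bound $\|f\|_\infty$ by $C(v(f)+w(f))$. For $j<0$, (5.3) gives $\|P_jf\|_\infty\le C_jw(f)$. Hence $\|f-S_{-m}f\|_\infty\le C_mw(f)$. Also $\|\nabla S_{-m}f\|_\infty\le C2^{-m}\|f\|_\infty$. Therefore
$$|f(x)-f(y)|\le2C_mw(f)+C2^{-m}|x-y|\,\|f\|_\infty.$$
Integrate $f(x)-f(y)$ against $\varphi(y-m')$, where $m'\in\mathbb Z^n$ is nearest to $x$. Since $\int\varphi\ne0$, we get
$$\|f\|_\infty\le Cv(f)+C'_mw(f)+C2^{-m}\|f\|_\infty.$$
For large $m$ the last term can be absorbed. ∎

**(a)⇒(c)** follows from (2.1), Proposition 2 and Lemma 5. **(c)⇒(b)** is immediate.

**(b)⇒(a).** From (b) we know that $\varepsilon_w(f)\le C\|f\|$ and that $\varepsilon_w=0$ on $V^0_{\mathcal J}$. Non-density gives $\mathcal D\notin\mathcal J$.

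*Necessity of $\beta>s$.* Suppose $\beta\le s$. The functions
$$f_{N,a}(x)=\sum_{j=1}^N2^{-js}\cos\big(2^j(x_1-a)\big)$$
have uniformly bounded norms, by (2.2). If $t\le2^{-N}$ and $x_1-a$ is within $2^{-N}$ of $2\pi\mathbb Z$, then
$$Wf_{N,a}(x,t)=\sum_{j=1}^N(2^jt)^{\beta-s}e^{-(2^jt)^\alpha}\cos\big(2^j(x_1-a)\big)\ge\frac{N\cos1}{e}>\frac N6.\tag{5.4}$$
Every $T(I)$ with $\ell(I)\le2^{-N}$ lies in this region for some $a$ in the finite set $2^{-N-1}\mathbb Z\cap[0,7]$. For large $N$ we have $\varepsilon_w(f_{N,a})<N/6$ for all $a$. Thus $\bigcup_{j\ge N}\mathcal D_j\in\mathcal J$.

In particular $f=\sum_{m\in\mathbb Z^n}\psi_1(2^N\cdot-m)$ belongs to $V^0_{\mathcal J}$. It is nonconstant and $2^{-N}\mathbb Z^n$-periodic. Its Fourier series shows that $Wf(\cdot,t)\not\equiv0$ for every $t$. By periodicity, $w_I(f)$ has a positive lower bound on $\bigcup_{j<N}\mathcal D_j$. So this set is in $\mathcal J$ too. Hence $\mathcal D\in\mathcal J$, a contradiction.

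*Necessity of stability.* Now $\beta>s$, so $w$ is local, with some modulus $\eta$.

We first show that $W\psi_1$ vanishes on no nonempty open subset of $\mathbb R^n\times(0,\infty)$. In polar coordinates,
$$W\psi_1(x,t)=\frac{t^{\beta-s}}{(2\pi)^n}\int_0^\infty e^{-t^\alpha\varrho^\alpha}\varrho^{\beta+n-1}H(x,\varrho)\,d\varrho,\qquad H(x,\varrho)=\int_{S^{n-1}}e^{i\varrho x\cdot\vartheta}\hat\psi_1(\varrho\vartheta)\,d\vartheta.$$
Suppose this vanishes for $x$ in a ball and $t$ in an interval. By uniqueness for the Laplace transform, $H(x,\varrho)=0$ for these $x$ and all $\varrho$. As $H$ is real-analytic in $x$, it vanishes identically. Then $K*\psi_1=0$, so $\psi_1=0$, which is false.

Let $e_I$ be the wavelet $e_\omega$ built from $\psi_1$ with $I_\omega=I$. Up to translation and dilation there are only finitely many pairs $I,I'$ with $d(I,I')\le1$. So there is $c>0$ with $w_{I'}(e_I)\ge2c$ for all such pairs. Choose $R$ with $\eta(R)<c$.

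Let $A\in\mathcal J$ be $(R+1)$-separated, and put $f=\sum_{I\in A}e_I\in V^0_{\mathcal J}$. By locality, $w_{I'}(f)>c$ for every $I'\in A^{(1)}$. Since $\varepsilon_w(f)=0$, we get $A^{(1)}\in\mathcal J$. Every member of $\mathcal J$ is a finite union of such sets $A$, so $\mathcal J$ is stable. ∎

## 6. Comparison with the earlier indices, and examples

For $E\subset\mathbb H$ let $E_j=E\cap\{2^{-j-1}<t\le2^{-j}\}$. For $A\subset\mathcal D$ let $T(A)=\bigcup_{I\in A}T(I)$. The two hypotheses of [3], with their notions of size $\sigma$, are as follows.

**Assumption I.** There are $\theta,C>0$ such that, for all at most countable families of balls,
$$\Big\|\Big(\big(\textstyle\sum_i\mathbf 1_{2B_{i,j}}\big)^\theta\Big)_j\Big\|_X\le C\Big\|\Big(\big(\sum_i\mathbf 1_{B_{i,j}}\big)^\theta\Big)_j\Big\|_X.$$
Here $\sigma(E)=\big\|\big((\int_0^1\mathbf 1_{E_j}(\cdot,t)\,dt/t)^\theta\big)_j\big\|_X$.

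**Assumption II.** There is a function $\nu$ of sequences of measurable subsets of the upper half-space with these properties:

* It is monotone, quasi-subadditive, and bounded under both shifts.
* Its finiteness is preserved on passing to hyperbolic $R$-neighbourhoods, for sequences satisfying a uniform density condition. Unions of hyperbolic balls of a fixed radius satisfy that condition [3, Lemma 4.3(ii)].
* With $\sigma(E)=\nu((E_j)_j)$, we have $A\in\mathcal J_X$ if and only if $\sigma(T(A))<\infty$.

In both cases $\varepsilon_X(f)=\inf\{\varepsilon>0:\sigma(\{|Wf|>\varepsilon\})<\infty\}$. The index $\varepsilon_X^0$ of [3] is $\varepsilon_v$, directly from its definition. We need two facts.

**(i)** *If $A\in\mathcal J_X$ and $E\subset T(A)$, then $\sigma(E)<\infty$.* This is immediate.

**(ii)** *Suppose that $\sigma(E)<\infty$ and that, for some $c>0$, each set $E\cap T(I)$ with $I\in A$ contains a Euclidean ball of radius $c\,\ell(I)$. Then $A^{(1)}\in\mathcal J_X$.*

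Under Assumption I, there are balls $B_I\subset I$ of radius $c\,\ell(I)/2$ with
$$\int_0^1\mathbf 1_{E_j}(\cdot,t)\frac{dt}t\ge c\sum_{I\in A\cap\mathcal D_j}\mathbf 1_{B_I}.$$
Applying the doubling inequality $m$ times shows that $G=\big((\sum_{I\in A\cap\mathcal D_j}\mathbf 1_{2^mB_I})^\theta\big)_j$ lies in $X$. For large $m$, the ball $2^mB_I$ contains $I$ and all its neighbours. So $G$ plus its two shifts dominates the indicator sequence of $A^{(1)}$.

Under Assumption II, choose in each $E\cap T(I)$, $I\in A$, a hyperbolic ball of one fixed radius. Let $E'$ be their union. For large $R$, the set $T(A^{(1)})_j$ lies in the union of the hyperbolic $R$-neighbourhoods of $E'_{j-1}$, $E'_j$ and $E'_{j+1}$. Hence $\sigma(T(A^{(1)}))<\infty$. This proves (ii).

**End of the proof of Theorem A.** Taking $E=T(A)$ in (i) and (ii) shows that $\mathcal J_X$ is stable.

Let $\beta>s$. Fact (i) gives $\varepsilon_X\le\varepsilon_w$. If $\varepsilon'>\varepsilon>\varepsilon_X(f)$, then by (4.1) fact (ii) applies to $E=\{|Wf|>\varepsilon\}$ and $A=\{I:w_I(f)>\varepsilon'\}$. So $\varepsilon_w(f)\le\varepsilon'$, and therefore $\varepsilon_w=\varepsilon_X$.

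Let $\beta\le s$, and suppose that (1.1) holds. Inequality (5.4) holds on whole Whitney boxes, so (ii) gives $\bigcup_{j\ge N}\mathcal D_j\in\mathcal J_X$ for large $N$. By stability $\mathcal D\in\mathcal J_X$, contradicting non-density. ∎

The identification of the indices used only (i), (ii) and (4.1). It therefore applies equally to $Bf$ and to $W^\mu f$.

**Examples.** Let $0<p_1,p_2\le\infty$ and $\tau\ge0$. For sufficiently regular wavelets, the intersection of the Besov-type space $B^{s,\tau}_{p_1,p_2}$ with $\Lambda_s$ has the form $\Lambda_X^s$ (see [3, §11.3]). Let $n_j(A,Q)$ count the cubes of $A\cap\mathcal D_j$ contained in $Q$. Then $A\in\mathcal J_X$ means
$$\sup_{Q\text{ dyadic}}|Q|^{-\tau}\Big\|\big((2^{-jn}n_j(A,Q))^{1/p_1}\big)_{j\ge0}\Big\|_{\ell^{p_2}}<\infty,$$
with the convention $0^0=0$. We have
$$n_j(A^{(1)},Q)\le C\sum_{Q'}\sum_{|i-j|\le1}n_i(A,Q'),$$
where $Q'$ runs over the parent of $Q$ and the dyadic cubes of that size touching it. So $\mathcal J_X$ is always stable. Theorem A thus covers the cases $\tau\ge1/p_1$ and $p_1=\infty$. Both are excluded in [3, §11.3], and the latter is stated there as unresolved.

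For $p_1=p_2=2$ and $\tau=1/2$ the space is $F^s_{\infty,2}=J_s(\mathrm{bmo})$, and $\mathcal J_X$ consists of the families satisfying the Carleson packing condition. Facts (i) and (ii) then hold with $\sigma(E)$ the Carleson norm of $\mathbf 1_E\,dx\,dt/t$. Also $\varepsilon_u=0$, because $\mathcal D_0\in\mathcal J_X$. Theorem B now gives (1.2).

## 7. Proof of Theorem C

Let $Y=(\Lambda_s,q)$. By Lemmas 3 and 5, $q$ is a local gauge and an equivalent norm. For stable $\mathcal J$, Proposition 2 gives
$$\inf_{g\in V_{\mathcal J}}q(f-g)=\varepsilon_q(f),\qquad V_{\mathcal J}=\{f:\varepsilon_q(f)=0\}.\tag{7.1}$$

We use three standard facts [6, Theorem I.2.2, Proposition II.1.1, Lemma I.1.5].

* $V$ is an M-ideal if and only if the following holds. For all $f$ in the unit ball of $Y$, all $g_1,g_2,g_3$ in the unit ball of $V$, and all $\epsilon>0$, some $g\in V$ satisfies $q(f+g_i-g)\le1+\epsilon$ for $i=1,2,3$.
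* Every element of $Y$ has a nearest point in every M-ideal.
* The extreme points of the unit ball of an $\ell^1$-sum are those of the unit balls of its nonzero summands.

The second fact and (7.1) give the last assertion of the theorem, once the equivalences are proved. **(b)⇒(a)** also follows from (7.1).

**(a)⇒(b).** By (a), $f\in V$ exactly when $\{I:q_I(f)>\varepsilon\}\in\mathcal F$ for all $\varepsilon>0$. The finite unions of members of $\mathcal F$ form a stable ideal $\mathcal J$, and $V\subset V_{\mathcal J}$ by (7.1). By (3.1), $V$ contains every function whose coefficients are carried by a member of $\mathcal F$. As $V$ is a closed subspace, $V_{\mathcal J}\subset V$.

**(b)⇒(c).** Take $f,g_i,\epsilon$ as in the first fact. The set $A=\bigcup_i\{I:q_I(g_i)>\epsilon\}$ lies in $\mathcal J$. For large $N$, the function $g=M_{A,N}f\in V$ satisfies
$$q_I(f+g_i-g)\le1-\chi(I)+\epsilon+q_I(g_i),$$
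by Lemma 1. The right side is at most $1+2\epsilon$, both for $I\in A$ and for $I\notin A$.

**(c)⇒(b).** Let $\mathbb S$ be the disjoint union of $\mathbb H$ and $\mathbb R^n$. For $z=(x,t)\in\mathbb H$ put $\lambda_z(f)=Wf(z)$. For $z=x\in\mathbb R^n$ put $\lambda_z(f)=f(x)$, set $t=1$, and let $I_z\in\mathcal D_0$ be the cube containing $x$. In both cases let $z^h$ be obtained by replacing $x$ with $x+th$.

For an ultrafilter $\mathcal U$ on $\mathbb S$, define $t_{\mathcal U}=\lim_{\mathcal U}t$ and the weak* limits
$$\lambda_{\mathcal U}=\lim_{\mathcal U}\lambda_z,\qquad \lambda^h_{\mathcal U}=\lim_{\mathcal U}\lambda_{z^h}.$$
We have $q(f)=\sup_z|\lambda_z(f)|$. By Milman's converse to the Krein–Milman theorem, every extreme point of the unit ball of $Y^*$ has the form $\pm\lambda_{\mathcal U}$.

*Step 1: a peak function.* Define $F$ by $\hat F(\xi)=c|\xi|^\beta e^{-a|\xi|^\alpha}$, where $c>0$ and $a=(n+\beta+s)/(\beta-s)$. For all $t>0$,
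$$WF(x,t)=c\,t^{\beta-s}\zeta^{-n-2\beta}K^{2\beta}(x/\zeta),\qquad\zeta=(a+t^\alpha)^{1/\alpha}.$$
The Fourier transform of $K^{2\beta}$ is positive almost everywhere, so $|K^{2\beta}(x)|<K^{2\beta}(0)$ for $x\ne0$. Differentiation shows that $t^{\beta-s}\zeta^{-n-2\beta}$ has its unique maximum at $t=1$. Choose $c$ so that $WF(0,1)=1$. By (5.2),
$$|WF(x,t)|\le Ct^{\beta-s}(1+t+|x|)^{-n-2\beta}.$$
Hence $\sup|WF|<1$ outside any neighbourhood of $(0,1)$.

For $z=(x,t)\in\mathbb H$ put $F^z(y)=t^sF((y-x)/t)$. Then $WF^z(x',t')=WF((x'-x)/t,\,t'/t)$. Let $\Gamma\subset\mathbb H$ have at most one point in each Whitney box. By (5.2),
$$\sum_{z\in\Gamma}|F^z|\le C\sup_{\Gamma}t^s,\tag{7.2}$$
and the series converges locally uniformly. Fix $z'=(x',t')\in\mathbb H$ and write $\tau=2^jt'$. Then
$$\sum_{z\in\Gamma,\ I_z\in\mathcal D_j}|WF^z(z')|\le C\sum_{m\in\mathbb Z^n}\frac{\tau^{\beta-s}}{(1+\tau+|m-2^jx'|)^{n+2\beta}}\le\frac{C\tau^{\beta-s}}{(1+\tau)^{2\beta}}.$$
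The sum of these bounds over $j$ is uniformly bounded. So $\sum_\Gamma F^z\in\Lambda_s$, by Lemma 5. If $d(I_z,I_{z'})$ is large, then $|\log\tau|$ or $|m-2^jx'|$ is large in the corresponding term. Therefore
$$\sum_{z\in\Gamma,\ d(I_z,I_{z'})>R}|WF^z(z')|\to0\quad(R\to\infty),\ \text{uniformly in }\Gamma\text{ and }z'.\tag{7.3}$$

*Step 2: if $t_{\mathcal U}=0$, then $\lambda=\lambda_{\mathcal U}$ is an extreme point.* Let $q(f)\le1$, $\lambda(f)=0$ and $\epsilon>0$. Choose, in this order:

* $\rho$ such that $|Wf(z)-Wf(z')|\le\epsilon$ when $|z-z'|\le\rho t$;
* $N\ge1$ such that $|WF|\le1-1/N$ outside the ball of radius $\rho$ about $(0,1)$;
* $R$ such that the sums in (7.3) are at most $\epsilon/N$.

There is a set $E\in\mathcal U$, contained in $\mathbb H$, with four properties:

* $|Wf|<\epsilon$ on $E$;
* $t$ is so small on $E$ that the right side of (7.2) is at most $\epsilon/N$ for $\Gamma\subset E$;
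* the set $\{I_z:z\in E\}$ is $2R$-separated;
* $WF^z(z')\ge1-\epsilon/N$ whenever $z,z'\in E$ lie in the same box.

The last two can be arranged because an ultrafilter contains one class of every finite partition. For the fourth, cut all boxes in the same way into finitely many small cells, and partition by the position of the cell.

Let $\Gamma$ contain one point of $E$ from each box that meets $E$, and put $G=N\sum_{z\in\Gamma}F^z$. Then $WG\ge N-2\epsilon$ on $E$, so $\lambda(G)\ge N-2\epsilon$.

We claim that $q(G\pm f)\le N+3\epsilon$. First, $\|G\pm f\|_\infty\le1+\epsilon$. Next fix $z'\in\mathbb H$. At most one $z\in\Gamma$ has $d(I_z,I_{z'})\le R$, and the others contribute at most $\epsilon$ to $|WG(z')|$. If this $z$ exists and $|z-z'|\le\rho t$, then $N|WF^z(z')|+|Wf(z')|\le N+2\epsilon$. Otherwise the remaining contribution is at most $(N-1)+1$. This proves the claim.

Now suppose that $\|\lambda\pm\lambda'\|\le1$. Then
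$$2\lambda(G)+2\lambda'(f)=(\lambda+\lambda')(G+f)+(\lambda-\lambda')(G-f)\le2(N+3\epsilon),$$
so $\lambda'(f)\le5\epsilon$. Thus $\lambda'$ vanishes on $\ker\lambda$ and is a multiple of $\lambda$. The case $f=0$ shows that $\|\lambda\|=1$. Hence $\lambda'=0$.

*Step 3: horizontal propagation.* Write $Y^*=V^\perp\oplus_1Z$, and let $\Pi$ be the projection onto $Z$. Let $\mathfrak U$ be the set of ultrafilters for which $\lambda_{\mathcal U}$ is extreme and lies in $V^\perp$. By the Krein–Milman theorem and the third fact above,
$$V=\bigcap_{\mathcal U\in\mathfrak U}\ker\lambda_{\mathcal U}.\tag{7.4}$$

Fix $\mathcal U\in\mathfrak U$. Every $\lambda^h_{\mathcal U}$ is extreme. If $t_{\mathcal U}=0$, this is Step 2 applied to the image of $\mathcal U$ under $z\mapsto z^h$. If $t_{\mathcal U}>0$, then $\lambda_{\mathcal U}^h(f)=\lambda_{\mathcal U}(f(\cdot+t_{\mathcal U}h))$, and translations are isometries of $Y$. Consequently $\|\Pi\lambda^h_{\mathcal U}\|\in\{0,1\}$.

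The map $h\mapsto\lambda_{\mathcal U}^h$ is norm continuous, by (4.1) and the uniform equicontinuity of the unit ball of $\Lambda_s$. Since $\Pi\lambda^0_{\mathcal U}=0$, connectedness gives
$$\lambda_{\mathcal U}^h\in V^\perp\qquad(h\in\mathbb R^n).\tag{7.5}$$

*Step 4: for $\mathcal U\in\mathfrak U$, $f\in V$ and every $R$,*
$$\lim_{\mathcal U}\ \max_{d(I,I_z)\le R}q_I(f)=0.\tag{7.6}$$

Suppose first that $t_{\mathcal U}=0$. Then the cubes in (7.6) are eventually outside $\mathcal D_0$, so only $w_I$ matters. The functions $K*f_z(h)=\lambda_{z^h}(f)$ are uniformly bounded and equicontinuous in $h$. By (7.5) they tend to $0$ locally uniformly along $\mathcal U$. By (5.3), so does $P_jf_z$ for each $j$. By (4.2),
$$Wf(x+th,t\tau)=\tau^{-s}\sum_j\big(P_jK_\tau*\tilde P_jf_z\big)(h).$$
Let $(h,\tau)$ range over a compact subset of $\mathbb R^n\times(0,\infty)$. Each term tends to $0$ uniformly, since the kernels $P_jK_\tau$ range over a compact subset of $L^1$. The $j$-th term is $O(\min(1,2^{j\beta})2^{-js})$, by (2.3) and the proof of (5.1). These bounds are summable, which proves (7.6).

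Now suppose that $t_{\mathcal U}>0$. Put $\gamma_y(f)=f^\infty(y)=\lim_{\mathcal U}f(x+y)$. The convergence is bounded and locally uniform. Since $K\in L^1$ and the relevant cubes have sides bounded below, it suffices to prove $f^\infty=0$.

If $\mathbb R^n\in\mathcal U$, this is (7.5). If $\mathbb H\in\mathcal U$, then (7.5) says that $K_{t_{\mathcal U}}*f^\infty=0$. By (5.3) and rescaling, the bounded function $f^\infty$ has spectrum in $\{0\}$, so it is constant. This holds for every $f\in V$, so $\gamma_y-\gamma_0\in V^\perp$ and $\Pi\gamma_y=\Pi\gamma_0$. Therefore
$$\|\gamma_y-\gamma_0\|\le\|(1-\Pi)\gamma_y\|+\|(1-\Pi)\gamma_0\|\le2-2\|\Pi\gamma_0\|.$$
Choose $\vartheta$ with $e^{i\vartheta}=\lim_{\mathcal U}e^{ix_1}$, and let $g(y)=\cos(y_1-\vartheta)$. As $Wg=t^{\beta-s}e^{-t^\alpha}g$, we have $q(g)=1$. Also $\gamma_0(g)=1$, and $\gamma_y(g)=-1$ for $y=(\pi,0,\dots,0)$. This forces $\Pi\gamma_0=0$. So $\gamma_0\in V^\perp$ and $f^\infty=0$, as required.

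*Step 5: conclusion.* The family
$$\mathcal J=\Big\{A\subset\mathcal D:\ \lim_{\mathcal U}d(I_z,A)=\infty\text{ for every }\mathcal U\in\mathfrak U\Big\}$$
is a stable ideal. If $f\in V$, then (7.6) gives $\varepsilon_q(f)=0$. Conversely, if $\varepsilon_q(f)=0$, then $|\lambda_z(f)|\le q_{I_z}(f)\to0$ along every $\mathcal U\in\mathfrak U$, so $f\in V$ by (7.4). By (7.1), $V=V_{\mathcal J}$. ∎

## References

1. X. Chen, Q. Wang, *Ideal structure of uniform Roe algebras of coarse spaces*, J. Funct. Anal. 216 (2004), 191–211.
2. F. Dai, E. Saksman, D. Yang, W. Yuan, Y. Zhang, *Difference and wavelet characterizations of distances from functions in Lipschitz spaces to their subspaces*, arXiv:2505.16116.
3. F. Dai, E. Saksman, D. Yang, W. Yuan, Y. Zhang, *Fractional heat semigroup characterization of distances from functions in Lipschitz spaces to their subspaces*, arXiv:2508.21269.
4. F. Dai, E. Saksman, D. Yang, W. Yuan, Y. Zhang, *Critical-index characterization of distances to non-dense subspaces in Lipschitz spaces via convolution operator families*, arXiv:2612.03937.
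5. P. G. Ghatage, D. Zheng, *Analytic functions of bounded mean oscillation and the Bloch space*, Integral Equations Operator Theory 17 (1993), 501–515.
6. P. Harmand, D. Werner, W. Werner, *M-Ideals in Banach Spaces and Banach Algebras*, Lecture Notes in Math. 1547, Springer, 1993.
7. B. Hu, X. Zhou, *The closure of $H^\infty$ in the Bloch space and a Zygmund analogue*, arXiv:2612.09239.
8. Y. Meyer, *Wavelets and Operators*, Cambridge University Press, 1992.
9. A. Nicolau, O. Soler i Gibert, *Approximation in the Zygmund class*, J. Lond. Math. Soc. (2) 101 (2020), 226–246.
10. K.-M. Perfekt, *Duality and distance formulas in spaces defined by means of oscillation*, arXiv:1110.6766.
11. K.-M. Perfekt, *On M-ideals and o–O type spaces*, arXiv:1412.5486.
12. J. Roe, *Lectures on Coarse Geometry*, American Mathematical Society, 2003.
13. E. Saksman, O. Soler i Gibert, *Approximation in the Zygmund and Hölder classes on $\mathbb R^n$*, Canad. J. Math. 74 (2022), 1745–1770.
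14. H. Triebel, *Theory of Function Spaces IV*, Birkhäuser, 2020.
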